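\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\w}{\mathscr W}
\newcommand{\cm}{\mathscr C}
\newcommand{\patm}{P_{\textup{atm}}}

\title{A short proof of the $45^\circ$ bound for steady water waves\\
with favorable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Strauss and Wheeler proved that the streamlines of a symmetric periodic
  or solitary gravity wave, with vorticity in a class that includes every
  favorable constant, are inclined at less than $45^\circ$. They required
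  the wave to be connected to a laminar flow through waves obeying a
  certain inequality at the trough. We give a short proof that treats one
  wave at a time, using only the weak maximum principle and Bernoulli's
  law on the free surface. It needs neither the connectedness nor the
  inequality at the trough.
\end{abstract}

\section{Introduction}\label{sec:intro}

At the crest of the highest Stokes wave, the profile is inclined at
$30^\circ$ to the horizontal. Nearby smooth waves can be slightly steeper,
as McLeod \cite{mcleod} proved, but Amick \cite{amick} showed that in
irrotational flow the angle stays below $31.15^\circ$. Plotnikov and Toland
\cite{pt} later obtained the bound $45^\circ$ by another method. Both of
these bounds rest on complex analysis.

For rotational waves the sign of the vorticity matters. Adverse vorticity
permits overhanging profiles \cite{ddmw}. For favorable vorticity, Strauss
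and Wheeler \cite{sw} proved a bound of $45^\circ$, and So and Strauss
\cite{ss} subsequently treated small adverse vorticity. Later work on the
favorable case has excluded overhanging along bifurcation curves
\cite{csv}, bounded the amplitude \cite{csv,lww}, and produced extreme
solitary waves \cite{cdwz}. Our purpose is to give a simpler proof of the
theorem of Strauss and Wheeler, which also removes two of its hypotheses.

Let $(u,v)$ be the velocity in the frame of the wave, let $\psi$ be the
stream function, and write the vorticity as $v_x-u_y=\gamma(\psi)$. With
$u<0$, the favorable sign is $\gamma\le0$. Informally, the result is the
following.

\begin{theorem}\label{thm:intro}
  Consider a symmetric periodic or solitary wave of finite depth, with
  $u<0$, whose streamlines fall strictly from crest to trough. If
  $\gamma$, $\gamma'$ and $\gamma''$ are nonpositive, then every streamline
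  is inclined at less than $45^\circ$.
\end{theorem}

In \cite{sw} it is assumed in addition that the wave belongs to a connected
set which contains a laminar flow, and throughout which
\begin{equation}\label{eqn:trough}
  g-\gamma u>0\quad\text{at the trough}.
\end{equation}
The proof there, which develops ideas of Amick, propagates the inequality
$u_x<0$ between crest and trough along this set. It applies the Hopf lemma
to the quotients $u_x/u$ and $v/u$, passes to the limit in a sequence of
waves, and excludes degeneration at the crest with the help of a separate
theorem on the pressure.

We take from \cite{sw} the idea of studying $u_x$, and that of
differentiating the dynamic boundary condition twice at a boundary
extremum. The new point is that the sign of $u_x$ need not be determined.
It is enough to compare its maximum with the curvature of the profile. On
the one hand, $u_x$ can attain its maximum on the descending part of the
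surface only where the surface is strictly convex. On the other hand, if
the angle reached $45^\circ$, the maximum would be attained on that part
at a point where the surface is not strictly convex.

Section~\ref{sec:periodic} contains the proof for periodic waves, and
Section~\ref{sec:bif} applies it to the global continuum of such waves.
Section~\ref{sec:solitary} treats solitary waves. We refer to the results
of \cite{sw} by their numbers in the arXiv version; none of them is used in
our proofs.

\section{Bound on the slope}\label{sec:periodic}

The fluid occupies $\Omega=\{(x,y):-d<y<\eta(x)\}$, with free surface
$S=\{y=\eta(x)\}$. The velocity and the pressure $P$ satisfy
\begin{subequations}\label{eqn:ww}
\begin{alignat}{2}
  uu_x+vu_y=-P_x,\qquad uv_x+vv_y&=-P_y-g &\qquad&\text{in }\Omega,
  \label{eqn:euler}\\
  u_x+v_y&=0&&\text{in }\Omega,\\
  P=\patm,\qquad v&=\eta_xu&&\text{on }S,\label{eqn:top}\\
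  v&=0&&\text{on }y=-d,
\end{alignat}
\end{subequations}
where $g>0$, $d>0$ and $\patm$ are constants. As in \cite{sw}, we take
$\eta\in C^4(\R)$ and $u,v,P\in C^3(\overline\Omega)$, with $u,P,\eta$ even
in $x$ and $v$ odd. In this section all four functions have period $2L$ in
$x$. We write $\Omega^+$ and $S^+$ for the parts of $\Omega$ and $S$ where
$0<x<L$, and assume that
\begin{equation}\label{eqn:nostag}
  \sup_\Omega u<0.
\end{equation}
A wave is \emph{trivial} if it is independent of $x$, in which case
$v\equiv0$. Every other wave is required to satisfy
\begin{equation}\label{eqn:mono}
  v>0\quad\text{in }\Omega^+\cup S^+.
\end{equation}
Thus $\eta_x<0$ from the crest at $x=0$ to the trough at $x=L$.

The stream function is defined by $\psi_y=u$, $\psi_x=-v$ and $\psi|_S=0$.
It equals a constant $m>0$ on the bed, and
$v_x-u_y=-\Delta\psi=\gamma(\psi)$ with $\gamma\in C^2[0,m]$. Our hypothesis
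on the vorticity is
\begin{equation}\label{eqn:signs}
  \gamma\le0,\qquad\gamma'\le0,\qquad\gamma''\le0\qquad\text{on }[0,m].
\end{equation}

\begin{definition}
  The set $\w$ consists of the waves just described: the symmetric periodic
  solutions of \eqref{eqn:ww} that obey \eqref{eqn:nostag} and
  \eqref{eqn:signs} and, unless they are trivial, \eqref{eqn:mono}.
\end{definition}

\begin{theorem}\label{thm:main}
  Every wave in $\w$ satisfies $\max_{\overline\Omega}|v/u|<1$.
\end{theorem}

The main theorem of Strauss and Wheeler \cite[Theorem~3]{sw} is the same
conclusion for the waves in certain connected subsets of the same set $\w$,
so it is contained in Theorem~\ref{thm:main}. For trivial waves there is
nothing to prove, and from now on we fix a nontrivial wave in $\w$.

Differentiating $\Delta\psi=-\gamma(\psi)$ gives
\begin{equation}\label{eqn:linear}
  (\Delta+\gamma')u=(\Delta+\gamma')v=0,\qquad
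  (\Delta+\gamma')u_x=\gamma''uv\ge0\qquad\text{in }\Omega^+.
\end{equation}
Since $\gamma'\le0$, the weak maximum principle \cite[Corollary~3.2]{gt}
applies. For $f\in C^2(\Omega^+)\cap C^0(\overline{\Omega^+})$ and a
constant $M\ge0$, it says that
\begin{equation}\label{eqn:mp}
  (\Delta+\gamma')f\ge0\text{ in }\Omega^+\quad\text{and}\quad
  f\le M\text{ on }\pa\Omega^+
  \qquad\Longrightarrow\qquad f\le M\text{ in }\Omega^+.
\end{equation}
By symmetry and periodicity, $v=u_x=0$ on the lines $x=0$ and $x=L$. On the
bed of $\Omega^+$ we have $v=0$, so \eqref{eqn:mono} gives
$u_x=-v_y\le0$ there. In short,
\begin{equation}\label{eqn:sides}
  v=0\quad\text{and}\quad u_x\le0\qquad\text{on }\pa\Omega^+\setminus S^+.
\end{equation}

We need two lemmas. The first is the known fact that no streamline is
steeper than the surface; compare \cite[Lemma~3.1]{ehrnstrom}.

\begin{lemma}\label{lem:surface}
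  We have $|v/u|\le\mu:=\max|\eta_x|$ throughout $\overline\Omega$.
\end{lemma}
\begin{proof}
  The function $v+\mu u$ equals $(\eta_x+\mu)u\le0$ on $S^+$, and
  $\mu u\le0$ on the rest of $\pa\Omega^+$. By \eqref{eqn:linear} and
  \eqref{eqn:mp}, $0\le v\le\mu|u|$ in $\Omega^+$. Symmetry and periodicity
  give the rest.
\end{proof}

Before the second lemma we record three identities on $S^+$. There
$\gamma=\gamma(0)$ is constant, and we put
\[
  s=\eta_x=\frac vu<0,\qquad K=-u^2\eta_{xx},\qquad D=\pa_x+s\,\pa_y,
\]
so that $D$ is the derivative with respect to $x$ along the surface.
Equations \eqref{eqn:euler} and \eqref{eqn:top} yield Bernoulli's law
\begin{equation}\label{eqn:bern}
  (1+s^2)u^2+2g\eta=u^2+v^2+2g\eta=\text{constant}\qquad\text{on }S.
\end{equation}
We differentiate it in both of its forms. The second form gives
$u(u_x+su_y)+su(v_x+sv_y)+gs=0$. After substituting $v_y=-u_x$ and
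$v_x=u_y+\gamma$ and dividing by $su$, this becomes
\begin{equation}\label{eqn:uy}
  2u_y=\Big(s-\frac1s\Big)u_x-\frac gu-\gamma,
\end{equation}
an identity that is also used in \cite{sw}. The first form gives
\begin{equation}\label{eqn:Du}
  (1+s^2)\,Du=\frac su\,(K-g).
\end{equation}
By \eqref{eqn:uy}, $2Du=2u_x+2su_y=(1+s^2)u_x-(s/u)(g+\gamma u)$. Comparing
this with \eqref{eqn:Du}, we obtain
\begin{equation}\label{eqn:ux}
  (1+s^2)^2u_x=\frac su\,W,\qquad\text{where}\quad
  W=2K+(s^2-1)g+(1+s^2)\gamma u.
\end{equation}
Note that $s/u>0$ and $\gamma u\ge0$.

\begin{lemma}[The maximum of $u_x$]\label{lem:max}
  Suppose that $u_x\ge0$ somewhere on $S^+$. Then $u_x$ attains its maximum
  over $\overline{\Omega^+}$ at a point $z_*\in S^+$ where
  \begin{equation}\label{eqn:key}
    KW\le s^2g\,(K-g).
  \end{equation}
  Moreover, $K<0$ at $z_*$.
\end{lemma}
\begin{proof}
  Since $u_x$ vanishes at both ends of $S^+$, its restriction to $S^+$
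  attains a maximum $M\ge0$ at some $z_*\in S^+$. By \eqref{eqn:linear},
  \eqref{eqn:mp} and \eqref{eqn:sides}, $u_x\le M$ in all of $\Omega^+$.
  Hence at $z_*$ we have $Du_x=u_{xx}+su_{xy}=0$ and $u_{xy}\ge0$. Using
  $u_{yy}=-u_{xx}-\gamma'u$, we deduce that
  \[
    Du_y=u_{xy}+su_{yy}=(1+s^2)u_{xy}-\gamma'v\ge0\qquad\text{at }z_*.
  \]
  Now apply $u^2D$ to \eqref{eqn:uy}. Because $Du_x=0$ and $u^2Ds=-K$, the
  result is
  \[
    0\le2u^2Du_y=g\,Du-\frac{1+s^2}{s^2}\,Ku_x\qquad\text{at }z_*.
  \]
  Multiplying by $su(1+s^2)>0$ and inserting \eqref{eqn:Du} and
  \eqref{eqn:ux} gives \eqref{eqn:key}.

  Suppose that $K\ge0$ at $z_*$. Since $u_x=M\ge0$, we have $W\ge0$, so
  \eqref{eqn:key} forces $K\ge g$. But then $W\ge s^2g$ by its definition,
  and $KW\ge s^2gK$ contradicts \eqref{eqn:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:surface} it suffices to show that $\mu<1$. Suppose that
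  $\mu\ge1$. We rewrite \eqref{eqn:ux} as
  \begin{equation}\label{eqn:H}
    u_x=H(|s|,|u|)+\frac{2|s|K}{(1+s^2)^2|u|},\qquad
    H(t,r)=\frac{|\gamma(0)|\,t}{1+t^2}+\frac{g\,t\,(t^2-1)}{r\,(1+t^2)^2}.
  \end{equation}
  For $0<t\le\mu$, let $z_t$ be the first point of $S^+$ after the crest at
  which $\eta_x=-t$. Since $\eta_x>-t$ before this point,
  $\eta_{xx}\le0$ there. Thus $K\ge0$ at $z_t$, and
  \begin{equation}\label{eqn:first}
    u_x(z_t)\ge H\big(t,|u(z_t)|\big).
  \end{equation}
  In particular $u_x(z_1)\ge\frac12|\gamma(0)|\ge0$, so Lemma~\ref{lem:max}
  applies. Let $z_*$ be the maximum point that it provides, and set
  $t=|s(z_*)|$. Because $K<0$ at $z_*$,
  \[
    \tfrac12|\gamma(0)|\le u_x(z_1)\le u_x(z_*)<H\big(t,|u(z_*)|\big).
  \]
  If $t\le1$, then $H(t,r)\le\frac12|\gamma(0)|$ for all $r>0$. Therefore
  $t>1$, and so $H(t,r)$ is a decreasing function of $r$.

  The surface has the same slope at $z_t$ as at $z_*$, and $z_t$ is at
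  least as high as $z_*$. Hence $|u(z_t)|\le|u(z_*)|$ by \eqref{eqn:bern},
  and \eqref{eqn:first} gives
  \[
    u_x(z_t)\ge H\big(t,|u(z_t)|\big)\ge H\big(t,|u(z_*)|\big)>u_x(z_*).
  \]
  This is impossible, since $u_x$ is maximal at $z_*$.
\end{proof}

When \eqref{eqn:trough} does hold, the same lemmas give the finer
conclusions of \cite[Corollary~7]{sw}, again without connectedness.

\begin{corollary}\label{cor:sigma}
  If a nontrivial wave in $\w$ has $\gamma u\le g$ at the trough, then
  $u_x<0$ in $\Omega^+\cup S^+$, and
  \[
    \max_{\overline\Omega}\frac{v^2}{u^2}
    <\sup_S\frac{g-\gamma u}{g+\gamma u}.
  \]
\end{corollary}
\begin{proof}
  By \eqref{eqn:bern}, $|u|$ is largest on $S$ at the trough. So
  $\gamma u\le g$, and hence $W\le2K+2s^2g$, on all of $S^+$. If $u_x\ge0$
  somewhere on $S^+$, then at the point $z_*$ of Lemma~\ref{lem:max} we
  have $K<0$, and \eqref{eqn:key} implies
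  \[
    2K^2+s^2gK+s^2g^2\le0.
  \]
  This quadratic in $K$ has discriminant $s^2(s^2-8)g^2$, which is negative
  by Theorem~\ref{thm:main}, a contradiction. Thus $u_x<0$ on $S^+$. By
  \eqref{eqn:mp} with $M=0$ and the strong maximum principle
  \cite[Theorem~3.5]{gt}, $u_x<0$ in $\Omega^+$ as well.

  At a steepest point of $S^+$ we have $s^2=\mu^2$, $K=0$ and $W<0$, which
  means that $\mu^2<(g-\gamma u)/(g+\gamma u)$ there. Now apply
  Lemma~\ref{lem:surface}.
\end{proof}

\section{The bifurcating waves}\label{sec:bif}

Constantin and Strauss \cite{cs} constructed a connected set $\cm$ of
periodic waves that starts at a trivial wave and comes arbitrarily close to
stagnation. For smooth $\gamma$ satisfying \eqref{eqn:signs}, these waves
belong to $\w$; see \cite[Section~3]{sw}. Strauss and Wheeler verified
\eqref{eqn:trough} near the trivial wave, and on all of $\cm$ when
$|\gamma(0)|$ is small, and they asked whether it always holds on $\cm$. We
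do not answer that question, but the slope bound no longer depends on it.
By Theorem~\ref{thm:main}, every wave in $\cm$ is inclined at less than
$45^\circ$, however large $|\gamma(0)|$ may be.

\section{Solitary waves}\label{sec:solitary}

We now replace periodicity by the conditions
\begin{equation}\label{eqn:asym}
  \eta\to0,\qquad v\to0,\qquad u_x\to0,\qquad u\to u_\infty(y)
  \qquad\text{as }x\to\pm\infty,
\end{equation}
uniformly in $y$, and let $\Omega^+$ and $S^+$ be the parts of $\Omega$ and
$S$ where $x>0$. All the other assumptions defining $\w$ are retained. The
resulting class includes the solitary waves considered in \cite{sw}, so the
next theorem contains \cite[Theorem~10 and Corollary~13]{sw}. It also
completes the proof of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:sol}
  Every such solitary wave satisfies $\sup_\Omega|v/u|<1$. If it is
  nontrivial and $\gamma(0)u_\infty(0)\le g$, then the conclusions of
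  Corollary~\ref{cor:sigma} hold as well.
\end{theorem}
\begin{proof}
  The proofs in Section~\ref{sec:periodic} used the finiteness of $L$ in
  three ways.

  First, we applied \eqref{eqn:mp} to $f=v+\mu u$ and to $f=u_x$. By
  \eqref{eqn:nostag} and \eqref{eqn:asym}, for each $\varepsilon>0$ both
  functions are at most $\varepsilon$ on the line $x=R$ once $R$ is large.
  We apply \eqref{eqn:mp} in $\Omega^+\cap\{x<R\}$ with $M+\varepsilon$ in
  place of $M$, and let $R\to\infty$ and then $\varepsilon\to0$. The
  conclusion $f\le M$ is unchanged.

  Second, we needed $|\eta_x|$ to attain its maximum on $S^+$, and likewise
  $u_x$ if it is nonnegative somewhere on $S^+$. This is still true,
  because $\eta_x=v/u$ and $u_x$ vanish at the crest and tend to zero as
  $x\to\infty$.

  Third, in Corollary~\ref{cor:sigma} we compared $|u|$ on $S$ with its
  value at the trough. Here $\eta$ decreases to zero along $S^+$, so
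  \eqref{eqn:bern} gives $u^2\le u_\infty(0)^2-2g\eta\le u_\infty(0)^2$ on
  $S$, which serves the same purpose.

  With these changes, the proofs of Lemmas~\ref{lem:surface} and
  \ref{lem:max}, Theorem~\ref{thm:main} and Corollary~\ref{cor:sigma} apply
  word for word.
\end{proof}

\end{document}
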